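\documentclass[a4paper, oneside, 11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}
\renewcommand{\d}{\mathrm d}
\renewcommand{\S}{\mathrm S}
\newcommand{\T}{\mathrm T}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\id}{id}

\title{Symplectomorphic symplectizations without loose Legendrians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of Courte's theorem on contact manifolds with exact
symplectomorphic symplectizations, in which the theory of flexible Weinstein
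structures is replaced by finger moves along isotropic submanifolds.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A contact manifold $(M,\xi)$ is often studied through its symplectization
$(\S_\xi M,\lambda_\xi)$, an exact symplectic manifold diffeomorphic to $\R\times M$.
The form $\lambda_\xi$ determines $(M,\xi)$. If it is known only up to an exact form,
however, even the diffeomorphism type of $M$ can be lost. This was discovered by
S.~Courte \cite{Co14}, and our purpose is to give a simpler proof of his theorem.

\begin{thm}[Courte]\label{main}
Let $(M,\xi)$ be a closed contact manifold of dimension $\geq 5$, and let $M'$ be a closed
manifold with $\R\times M'$ diffeomorphic to $\R\times M$. Then $M'$ carries a contact
structure $\xi'$ for which $\S_{\xi'}M'$ is exact symplectomorphic to $\S_\xi M$.
\end{thm}

The basic example in \cite{Co14} takes for $M$ the unit cotangent bundle
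$L(7,1)\times S^2$ of a lens space, and for $M'$ the manifold $L(7,2)\times S^2$, which is
not diffeomorphic to $M$.

Courte puts flexible Weinstein structures on an $h$-cobordism and on its inverse, deforms
their compositions to trivial cobordisms, and glues infinitely many copies. His proof rests on the
existence and homotopy theorems of K.~Cieliebak and Y.~Eliashberg \cite{CE}, and through them
on E.~Murphy's $h$-principle for loose Legendrian embeddings \cite{Mu}. We know of no later
proof that avoids this theory. The argument below uses none of these three results, and it
never creates or cancels a Weinstein handle. Its only $h$-principle is M.~Gromov's, for
isotropic \emph{immersions} of curves and surfaces. The other inputs are Weinstein's handle
attachment, the smooth Whitney trick and the classification of $h$-cobordisms.

The idea is as follows. The two ends of a Liouville cobordism have exact symplectomorphic
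symplectizations as soon as its core can be displaced from its cocore. In an $h$-cobordism,
the $2$-dimensional cells of the core can be displaced by Gromov's theorem. The
$3$-dimensional cells, which are Lagrangian when $\dim M=5$, are the difficulty. But a cell
with a free face can simply be pushed into itself. We build a cobordism with any prescribed
torsion in which half of the $3$-cells have a free face for one Liouville vector field, and
the other half have one for a second Liouville vector field. The Whitney trick is
performed \emph{before} the attaching spheres are made isotropic, so no isotopy
of Legendrian spheres has to be found.

Several ingredients are borrowed. The scheme is that of J.~Stallings's engulfing \cite{St}.
The exhaustion in proposition \ref{criterion} is a form of the Mazur trick, which was combined
with the Liouville flow by Eliashberg and Gromov \cite{EG} (see also \cite{EOY}). Adding
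trivial $2$-handles and sliding so that the $3$-handles cancel is the device behind the
stabilization theorem of A.~Hatcher and T.~Lawson \cite{HL}. Its contact version by Courte
\cite[Theorem 2.1]{Co16} is the closest precedent for our construction; there the Whitney trick
is carried out with Murphy's theorem. Finger moves come from A.~Casson \cite{Ca}.

Section 2 collects the facts we need about $h$-cobordisms. Section 3 recalls Weinstein handles
and Gromov's theorem, and proves two elementary lemmas. Theorem \ref{main} is proved in
section 4, and section 5 raises two questions.

\section{$h$-cobordisms}

We may argue one component at a time, so $M$ is connected from now on. We write
$\pi=\pi_1M$. A compact cobordism $W$ from $M$ to $M'$ is an \emph{$h$-cobordism} if the
inclusions of $M$ and of $M'$ are homotopy equivalences.

\begin{lem}\label{hcob}
If $M$, $M'$ are closed and $\R\times M$ is diffeomorphic to $\R\times M'$, there is an
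$h$-cobordism from $M$ to $M'$.
\end{lem}

\begin{proof}
Identify the two products so that their positive ends correspond. For large $c$, the sets
$(-\infty,0]\times M$ and $[c,+\infty)\times M'$ are disjoint, and removing their interiors
leaves a compact cobordism $W$. The whole manifold deformation retracts onto $W$, and also
onto each boundary component of $W$.
\end{proof}

An $h$-cobordism from $M$ has a \emph{torsion} in the Whitehead group $\Wh(\pi)$, a quotient
of $\bigcup_r\GL_r(\Z\pi)$. We use the following part of the $s$-cobordism theorem
(see \cite[\S 11]{Mi66}).

\begin{thm}[Barden, Mazur, Stallings]\label{scob}
If $M$ is closed and $\dim M\geq5$, two $h$-cobordisms from $M$ with the same torsion are
diffeomorphic relative to $M$.
\end{thm}

Let $N$ be a manifold of dimension $\geq 5$ with fundamental group $\pi$. Let
$C=\bigsqcup C_i$ be a union of oriented $2$-spheres in $N$ and $B=\bigsqcup B_j$ a union
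of cooriented spheres of codimension $2$, all joined to a base point by paths. Each transverse
intersection point of $C_i$ and $B_j$ contributes an element $\pm g$, with $g\in\pi$. The sum of the
contributions is $C_i\cdot B_j\in\Z\pi$, and it is $\Z\pi$-linear in $[C_i]\in\pi_2N$. We write
$C\cdot B$ for the matrix of these numbers. The same notation applies to discs with boundary
outside $B$.

\begin{rem}\label{torsion}
Suppose that $\dim M\geq5$ and that $W$ is obtained from $[0,1]\times M$ by attaching
$2$-handles along contractible circles, with belt spheres $B$, and then $3$-handles along
spheres $C$. Both ends of $W$ then have the same fundamental group as $W$, and $C\cdot B$ is the
differential of the handle complex over $\Z\pi$. If this matrix is invertible, $W$ is an
$h$-cobordism (use duality for the upper end) and the matrix represents its torsion.
\end{rem}

A \emph{Whitney disc} for two points of $C_i\cap B_j$ is an embedded disc bounded by an arc in $C_i$
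and an arc in $B_j$, each joining the two points. It must leave $C$ and $B$ normally along these
arcs, and meet $C\cup B$ nowhere else.

\begin{lem}[Whitney trick]\label{whitney}
Assume that $C$ and $B$ are embedded and transverse, and that $\pi_1(N\setminus B)\to\pi_1N$
is injective. Consider disjoint pairs of points, each pair lying in some $C_i\cap B_j$ and having
opposite contributions. Then these pairs have disjoint Whitney discs. One may prescribe the arcs in $B$,
and the germ of each disc at an interior point of its arc in $B$. Given any disjoint Whitney discs, an isotopy
of $C$ supported arbitrarily close to them removes the paired points and creates no new intersection with $B$.
\end{lem}

This is \cite[Theorem 6.6]{Mi65} and its proof. Indeed, any push-off of a boundary circle is
contractible in $N$, hence in $N\setminus B$. General position embeds the discs, and there is no framing
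obstruction because $S^{\dim N-3}$ is simply connected.

\section{Contact manifolds and Weinstein handles}

Contact structures are cooriented. If $\xi=\ker\alpha$, the symplectization is
$(\S_\xi M,\lambda_\xi)=(\R\times M,e^t\alpha)$. A diffeomorphism
$\Psi:(V,\lambda)\to(V',\lambda')$ of exact symplectic manifolds is an \emph{exact
symplectomorphism} if $\Psi^*\lambda'-\lambda$ is exact.

A \emph{Liouville cobordism} from $(M,\xi)$ to $(M',\xi')$ is a compact cobordism $W$ with a
$1$-form $\lambda$ inducing $\xi$ and $\xi'$, such that $\omega=\d\lambda$ is symplectic and the
\emph{Liouville vector field} $X$, given by $X\lrcorner\,\omega=\lambda$, points inward along $M$ and
outward along $M'$. Its \emph{completion} is
\[V=\big((-\infty,0]\times M\big)\cup W\cup\big([0,+\infty)\times M'\big),\]
with halves of symplectizations at both ends. The flow $X^t$ is complete on $V$, and
$(X^t)^*\lambda=e^t\lambda$. The \emph{core} $K\subset V$ is the union of the trajectories that
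miss $M'$, and the \emph{cocore} $K^*$ is the union of those that miss $M$. Both are closed, and the
flow gives identifications preserving the Liouville forms:
\[V\setminus K^*=\S_\xi M,\qquad V\setminus K=\S_{\xi'}M'.\]

Let $\dim W=2n\geq6$. Given an isotropic $(k-1)$-sphere in the upper boundary, with a
trivialization of its conformal symplectic normal bundle, one can attach a \emph{Weinstein
$k$-handle} \cite{We}. This gives a Liouville cobordism whose field has one more zero. Near this
zero, $\omega=\sum\d p_i\wedge\d q_i$ and
\[X=\sum_{i\leq k}(2p_i\partial_{p_i}-q_i\partial_{q_i})
+\frac12\sum_{i>k}(p_i\partial_{p_i}+q_i\partial_{q_i}).\]
The form $\lambda$ vanishes on the stable manifold, which meets the old boundary along the attaching sphere.
The unstable manifold meets the new boundary along the belt sphere. The remaining trajectories
give a contactomorphism between the complements of these two spheres, and we identify the complements
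in this way. We denote a handle and its zero by the same letter.

\begin{rem}\label{handle}
Two features of a $2$-handle will be used.
\begin{enumerate}
\item The half-space $\Pi=\{p=0,\ q_3\geq0,\ q_4=\dots=q_n=0\}$ is isotropic and invariant, and its
boundary is the stable manifold. Flowing $\Pi$ up to the new boundary gives a small isotropic $2$-disc which
crosses the belt sphere transversally at its centre. We call its germ the \emph{standard disc}.
\item A disc bounded by the attaching circle closes up across the handle to a $2$-sphere in the new
boundary. Twisting the trivialization by a generator of $\pi_1\mathrm U(n-2)=\Z$ changes the
value of $c_1$ on this sphere by $\pm1$. We always choose the trivialization for which this value is zero.
\end{enumerate}
\end{rem}

The next lemma is a version of \cite[Lemma 12.5]{CE}.

\begin{lem}\label{collar}
Let $\varphi$ be the time-one map of a contact isotopy of a closed contact manifold $(Y,\ker\alpha)$.
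For $R$ large, $[0,R]\times Y$ has a Liouville form $e^t\alpha+\d f$, equal to $e^t\alpha$ near the
boundary, whose trajectories run from $(0,y)$ to $(R,\varphi(y))$.
\end{lem}

\begin{proof}
The contact isotopy lifts to a Hamiltonian isotopy of $\R\times Y$ preserving $e^t\alpha$. Multiply its
Hamiltonian by a function of $t$ equal to $0$ for $t\leq1$ and to $1$ for $t\geq2$. The new
time-one map $\Phi$ is the identity for $t\leq 1$ and the lift of $\varphi$ for large $t$.
Take the form $\Phi_*(e^t\alpha)$.
\end{proof}

We call $[0,R]\times Y$ a \emph{collar for $\varphi$}. It has an \emph{ordinary} Liouville
field $\partial_t$, and a \emph{twisted} one given by the lemma.

A \emph{formal isotropic immersion} of $\Sigma$ in a contact manifold $(N,\zeta)$ is a map
$f:\Sigma\to N$ together with an injective bundle map $\T\Sigma\to f^*\zeta$ with isotropic image.
For the following statement, see \cite{Gr} and \cite[Theorem 16.1.3]{EM}.

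\begin{thm}[Gromov]\label{gromov}
Let $\Sigma_0\subset\Sigma$ be a closed domain, possibly empty, with relatively compact complement.
All homotopies below are fixed near $\Sigma_0$.
\begin{enumerate}
\item A formal isotropic immersion which is genuine near $\Sigma_0$ is homotopic to an isotropic immersion,
by a homotopy that moves the underlying map arbitrarily little in the $C^0$ sense.
\item Two isotropic immersions which are formally homotopic are homotopic through isotropic immersions.
\end{enumerate}
\end{thm}

\begin{rem}\label{generic}
A small piece of an isotropic immersion can be moved in any direction by a contact (or Hamiltonian)
isotopy while the rest stays put, so the usual dimension counts apply. In a contact manifold of
dimension $\geq5$, a generic isotropic immersion of a curve or surface is an embedding, transverse to any
given submanifold. In a symplectic manifold of dimension $\geq6$, a generic path of isotropic immersions of a surface
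consists of embeddings.

In particular, when $\dim N\geq 5$, any loop can be $C^0$-approximated by an attaching circle for a Weinstein $2$-handle. Likewise, a map
$f:S^2\to N$ with $c_1(f^*\zeta)=0$ can be $C^0$-approximated by an attaching sphere for a Weinstein $3$-handle,
without changing it near a point where it is already an isotropic embedding. Indeed, $\T S^2\otimes\C$ and $f^*\zeta$
are trivial, so there is a unitary injection from the first to the second, whose restriction to $\T S^2$ can be adjusted to equal $\d f$
near the point. The normal bundle has $c_1=0$ and is therefore trivial.
\end{rem}

We end this section with the lemma that does most of the work. It says that an isotropic submanifold with a
free boundary can be pushed into itself.

\begin{lem}[Finger move]\label{finger}
Let $L$ be a closed subset of a symplectic (resp.\ contact) manifold. Let $H$ be an open subset of $L$ which is
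an isotropic submanifold of dimension $\geq2$, each component having non-empty boundary. Let $F\subset H$ be finite.
Then there is a compactly supported Hamiltonian (resp.\ contact) isotopy, equal to the identity near
$L\setminus H$, whose time-one map sends $L$ into $L\setminus F$.
\end{lem}

\begin{proof}
Join the points of $F$ to $\partial H$ by disjoint arcs in $H$. Choose a vector field $v$ on $H$, supported
near these arcs and inward pointing or zero along $\partial H$, such that the backward trajectory of each point
of $F$ follows its arc and leaves $H$ in time less than $1$. The time-one map of $v$ sends $H$ into $H\setminus F$.

Since $H$ is isotropic, the covector $-v\lrcorner\,\omega$ annihilates $\T H$. It is therefore the differential
along $H$ of a compactly supported function that vanishes on $H$ and near $L\setminus H$. The Hamiltonian vector field
of this function extends $v$. In the contact case, replace $\omega$ by $\d\alpha$ and use the function as a
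contact Hamiltonian. Along $H$ it vanishes and its differential kills the Reeb field, so its contact vector field
again extends $v$.
\end{proof}

\section{Main results}

\subsection{A displacement criterion}

We say that the core of a Liouville cobordism is \emph{displaceable} if some compactly supported exact
symplectomorphism $\psi$ of the completion satisfies $\psi(K)\cap K^*=\emptyset$.

\begin{prop}\label{criterion}
If a Liouville cobordism from $(M,\xi)$ to $(M',\xi')$ has a displaceable core, then $\S_\xi M$ and
$\S_{\xi'}M'$ are both exact symplectomorphic to its completion $V$.
\end{prop}

\begin{proof}
Consider the exact symplectomorphisms $\psi_t=X^t\circ\psi\circ X^{-t}$. For compact sets $P\subset V$ and
$Q\subset V\setminus K^*$, we claim that
\[\psi_t=\id\text{ on }Q\quad\text{and}\quad\psi_t(P)\subset V\setminus K^*\qquad\text{for $t$ large.}\]
The first part holds because $X^{-t}(Q)$ goes down the negative end and leaves the support of $\psi$. For the second,
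the closed set $\psi^{-1}(K^*)$ misses $K$ and a neighbourhood of the negative end. Hence it lies in
$[-T,+\infty)\times M'\subset V\setminus K$ for some $T$. For large $t$, the set $X^{-t}(P)$ misses this region.
As $K^*$ is invariant under the flow, the claim follows.

Take exhaustions $(P_i)$ of $V$ and $(Q_i)$ of $V\setminus K^*$ by compact sets, each in the interior of the next, with $P_0=\emptyset$.
Set $g_0=\id$. Given $g_i$ with $g_i(P_i)\subset V\setminus K^*$, set $g_{i+1}=\psi_t\circ g_i$, where $t$ is so large that
$\psi_t$ is the identity on $g_i(P_i)\cup Q_i$ and sends $g_i(P_{i+1})$ into $V\setminus K^*$. For $j\geq i$, we have
$g_j=g_i$ on $P_i$ and $g_j^{-1}=g_i^{-1}$ on $Q_i$. So $(g_j)$ converges to a diffeomorphism
$g:V\to V\setminus K^*=\S_\xi M$. The form $g^*\lambda-\lambda$ is exact near every compact set, so it is closed with
zero periods, and hence exact.

The same argument with $\psi^{-1}$ in place of $\psi$, the roles of $K$ and $K^*$ exchanged, and $t\to-\infty$,
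gives an exact symplectomorphism $V\to V\setminus K=\S_{\xi'}M'$.
\end{proof}

\subsection{Whitney discs and contact isotopies}

We shall need spheres that miss one family of belt spheres $B$ and cross a second family $B'$ just once. The Whitney discs
for $B'$ may run into $B$. We clear them by a contact isotopy, which moves $B'$.

\begin{lem}\label{clear}
Let $(N,\zeta)$ be a closed contact manifold of dimension $\geq5$. Let $B$ and $B'=\bigsqcup_{i=1}^r B'_i$ be transverse, each
a disjoint union of embedded cooriented spheres of codimension $2$, with $\pi_1(N\setminus B')\to\pi_1N$ injective.
Let $C=\bigsqcup_{i=1}^r C_i$ be embedded $2$-spheres in $N\setminus B$, transverse to $B'$, with $C\cdot B'=I$.
Suppose that $x_i\in C_i\cap B'_i$ has contribution $1$.

Then there is a contact isotopy of $N$, fixed near $C$, whose time-one map $\chi$ has the following property. After a smooth isotopy
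of $C$ in $N\setminus B$, fixed near the points $x_i$, we have $C\cap\chi(B')=\{x_1,\dots,x_r\}$.
\end{lem}

\begin{proof}
The points of $C\cap B'$ other than the $x_i$ fall into pairs with opposite contributions. For each pair we choose a Whitney
disc $\Omega$ by lemma \ref{whitney}. Its arc in $B'$ can be chosen to avoid $B$, since $B\cap B'$ has codimension $2$ in $B'$.

We can also ask that $\Omega$ be isotropic near one interior point $y$ of this arc. Indeed, $B'$ is too large to be isotropic, so we may take
$y\notin B\cup C$ to be a point where $B'$ is transverse to $\zeta$. Let $\ell\subset B'$ be a short curve through $y$ tangent to $\zeta$. The
symplectic orthogonal of $\ell$ has codimension $1$ in $\zeta_y$, while $\T_yB'\cap\zeta_y$ has codimension $2$. So this orthogonal contains a vector $w$
not tangent to $B'$. Take coordinates at $y$ in which $\zeta=\ker(\d z+\frac12(q\,\d p-p\,\d q))$ and $\ell$ is the $q_1$-axis.
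The half-plane spanned by $\ell$ and $w$ is isotropic, and we prescribe it as the germ of $\Omega$ at $y$.

Choose a subdisc $E\subset\Omega$ that meets $\partial\Omega$ only along a short arc around $y$, and contains $\Omega\cap B$ in its interior.
The formal isotropic structure given near this arc extends over a neighbourhood of $E$ in $\Omega$, because $E$ deformation retracts onto the arc. By theorem
\ref{gromov}, a $C^0$-small homotopy of $\Omega$, fixed near $\partial\Omega$, makes it an isotropic immersion on $E$.
This homotopy creates no intersection with $B'$, and none with $B$ outside the interior of $E$. By general position, we may again assume that the
discs $\Omega$ are disjoint Whitney discs, and that they are transverse to $B$.

Let $L$ be the union of $C$ and the discs $\Omega$. Let $H$ be the union of the interiors of the subdiscs $E$ relative to $\Omega$;
each of them has its short arc as boundary. Apply lemma \ref{finger} with $F=L\cap B$. It gives $\chi$, equal to the identity near $C$, with
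$\chi(L)\subset L\setminus B$. The discs $\chi(\Omega)$ are then Whitney discs for $C$ and $\chi(B')$ that miss $B$.
The Whitney trick along them gives the required isotopy of $C$.
\end{proof}

\subsection{Symplectomorphic symplectizations}

\begin{thm}\label{construction}
Let $(M,\xi)$ be a closed connected contact manifold of dimension $\geq5$, and let $A\in\GL_r(\Z\pi)$. There is a Liouville
cobordism $W$ from $(M,\xi)$ which is an $h$-cobordism with torsion $[A]$ and has a displaceable core.
\end{thm}

\begin{proof}
We build $W$ from $[0,1]\times M$ by attaching $2$-handles $b_i$ and $a_i$, then $3$-handles $c_i$ and $d_i$, for $1\leq i\leq r$.

\medskip
\noindent\emph{Step 1: the handles $b_i$.}
Attach the $b_i$ along isotropic circles bounding small disjoint discs. Call the new boundary $Y$, the belt spheres
$B=\bigsqcup B_i$, and the standard discs $\delta_i$. By remark \ref{handle}, the small discs close up to spheres $D_i\subset Y$ with $c_1(D_i)=0$.
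We may take $D_i$ to contain $\delta_i$ and to meet $B$ only at the centre of $\delta_i$. Since $Y\setminus B$ is the complement of some circles in $M$,
we have $\pi_1(Y\setminus B)=\pi_1Y=\pi$.

Let $\varphi$ be the time-one map of a generic contact isotopy of $Y$. Then $B'=\varphi(B)$ is transverse to $B$, and the centre $x_i$ of
$\mu_i=\varphi(\delta_i)$ is not in $B$. Attach a collar for $\varphi$, with its ordinary Liouville field.

\medskip
\noindent\emph{Step 2: the handles $a_i$.}
Take band sums of parallel copies of the $\mu_j$, with either orientation, along paths in $Y\setminus(B\cup B')$. In this way we obtain $r$ discs in $Y\setminus B$
whose intersection matrix with $B'$ is $A^{-1}$. By remark \ref{generic}, we may assume that their boundaries form an isotropic link $\gamma$,
disjoint from $B$, from $B'$, from $D=\bigsqcup D_i$ and from the interiors of the discs.

Attach the $a_i$ along $\gamma$. Call the new boundary $N$ and the new belt spheres $B^a$. The sets $B$, $B'$, $D$ and the germs $\mu_i$
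survive in $N$. The circles of $\gamma$ are contractible, so $N$, $N\setminus B$ and $N\setminus B'$ all have fundamental group $\pi$.
By remark \ref{handle}, the discs close up to spheres $S_i\subset N\setminus B$ with
\[c_1(S_i)=0,\qquad S\cdot B^a=I,\qquad S\cdot B'=A^{-1}.\]

\medskip
\noindent\emph{Step 3: the handles $c_i$ and $d_i$.}
Represent the classes $\sum_jA_{ij}S_j\in\pi_2(N\setminus B)$ by disjoint embedded spheres $C_i$ transverse to $B'$. Then
\[c_1(C_i)=0,\qquad C\cdot B^a=A,\qquad C\cdot B'=I.\]
After pushing out a finger from $C_i$ along a suitable path in $N\setminus B$, we may assume that $C_i$ contains $\mu_i$ and that $x_i$ has contribution $1$.
Apply lemma \ref{clear}, which provides $\chi$ and replaces $C$ by an isotopic link. Then use remark \ref{generic} to make $C$ and $D$ disjoint isotropic
attaching spheres, by a $C^0$-small homotopy fixing the germs $\mu_i$ and $\delta_i$. We now have:
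\begin{itemize}
\item[(i)] $B$ misses $\gamma$ and $C$, and meets $D$ only at the centres of the germs $\delta_i\subset D_i$;
\item[(ii)] $\varphi(B)$ misses $\gamma$, and $\chi(\varphi(B))$ meets $C$ only at the centres of the germs $\chi(\varphi(\delta_i))=\mu_i\subset C_i$.
\end{itemize}
Attach a collar for $\chi$, with its ordinary Liouville field. Then attach the $c_i$ along the $C_i$, and finally the $d_i$ along the $D_i$.
This completes $W$. The intersection matrix of $(C,D)$ with $(B^a,B)$ is
$\left(\begin{smallmatrix}A&0\\0&I\end{smallmatrix}\right)$. By remark \ref{torsion}, $W$ is an $h$-cobordism with torsion $[A]$.

\medskip
\noindent\emph{Step 4: reduction to moving stable manifolds.}
Let $(V,\lambda)$ be the completion of $W$ and $X$ its Liouville field. Let $X'$ be the field obtained from $X$ by using the twisted
fields in the two collars. It is the Liouville field of a form $\lambda+\d f$, and it equals $X$ outside a compact set. Let $\mathcal G$ be the group of
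diffeomorphisms $g$ of $V$ such that, for some $s\in\R$, the form $g^*\lambda-e^s\lambda$ is exact and $g=X^s$ outside a compact set. It contains the
flows of $X$ and $X'$, and all compactly supported Hamiltonian isotopies.

Consider the closed regions $V_0\subset V_1\subset V_2\subset V_3$ of $V$ defined as follows. The first is $V_0=(-\infty,0]\times M$. The region $V_1$ is everything below
the $3$-handles, $V_2$ also includes the handles $c_i$, and $V_3=V_0\cup W$. We will show that, for $k=1,2,3$, some element of $\mathcal G$ maps $V_k$ into $V_{k-1}$.
This suffices. Indeed, the composition of these three elements has the form $X^s\circ\psi$, where $\psi$ is a compactly supported exact
symplectomorphism. As $K\subset V_3$, we get $\psi(K)\subset X^{-s}(V_0)$, which misses $K^*$.

Let $Z=X'$ if $k=2$, and $Z=X$ otherwise. The closed set
\[K_k=\bigcap_{t\geq0}Z^{-t}(V_k)\]
is the union of the $Z$-stable manifolds of the zeros in $V_k$. It is enough to find $h\in\mathcal G$ with $h(K_k)\subset\Int V_{k-1}$.
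For then the compact set $V_k\setminus h^{-1}(\Int V_{k-1})$ misses $K_k$, so it misses $Z^{-t}(V_k)$ for large $t$, and
$h\circ Z^{-t}$ maps $V_k$ into $V_{k-1}$.

\medskip
\noindent\emph{Step 5: the cases $k=3$ and $k=2$.}
Write $e_i=d_i$ if $k=3$, and $e_i=c_i$ if $k=2$. Consider a point $y\in Y$ close to $B_i$, at the bottom of the first collar. By (i) when $k=3$, and by (ii)
when $k=2$, the forward $Z$-trajectory of $y$ stays in $V_k$ if and only if $y\in\delta_i$, and in that case it converges to $e_i$. So near the zero $b_i$,
the set $K_k$ is exactly the half-space $\Pi$ of remark \ref{handle}, and the interior of this half-space lies in the stable manifold of $e_i$.
Near the zero $e_i$, the set $K_k$ is exactly the stable manifold of $e_i$.

Let $H_i$ be the union of the stable manifolds of $b_i$ and $e_i$. The flow of $Z$ preserves $H_i$ and $K_k$, and it carries each point of $H_i$ into one of the two
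neighbourhoods just described. Hence $H_i$ is open in $K_k$, and it is a connected isotropic $3$-manifold whose boundary is the stable manifold of $b_i$.

Lemma \ref{finger} gives a compactly supported Hamiltonian diffeomorphism $h_0$ with $h_0(K_k)\subset K_k\setminus\{e_1,\dots,e_r\}$. Every point of the latter set flows
backward into $\Int V_{k-1}$, since no trajectory joins two of the $e_i$. As $h_0(K_k)\setminus\Int V_{k-1}$ is compact, we can take $h=Z^{-s}\circ h_0$ with $s$ large.

\medskip
\noindent\emph{Step 6: the case $k=1$.}
Since $\gamma$ misses $B$, the set $K_1$ consists of $2r$ disjoint properly embedded planes, on which $\lambda$ vanishes and whose ends lie in $V_0$.
Since $W$ is an $h$-cobordism, the inclusion $f_0:K_1\to V$ is homotopic, with compact support, to a map into $\Int V_0$.

The map $(f_0,0)$ is an isotropic embedding in the contact manifold $(V\times\R,\ker(\d z-\lambda))$. By homotopy lifting, our homotopy is covered by formal isotropic immersions.
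Apply part (1) of theorem \ref{gromov} in $\Int V_0\times\R$, and then part (2) in $V\times\R$. After projecting to $V$, we obtain a compactly supported path $f_t$ of
isotropic immersions with $f_1(K_1)\subset\Int V_0$. By remark \ref{generic}, we may assume that each $f_t$ is an embedding. The $1$-forms $\omega(\dot f_t,\d f_t(\cdot))$ are
closed and compactly supported on a union of planes, so they have compactly supported primitives. Therefore $f_t$ extends to a compactly supported Hamiltonian isotopy of $V$,
and we take $h$ to be its time-one map.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Lemma \ref{hcob} gives an $h$-cobordism from $M$ to $M'$. Let $A$ represent its torsion, and let $W$ be the cobordism of theorem \ref{construction}. By theorem \ref{scob}, the
upper boundary of $W$ is diffeomorphic to $M'$, which thus receives a contact structure $\xi'$. By proposition \ref{criterion}, $\S_\xi M$ and $\S_{\xi'}M'$ are exact symplectomorphic.
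\end{proof}

\section{Questions}

The method leaves two points open.
\begin{enumerate}
\item We construct one suitable cobordism for each value of the torsion, which is all that theorem \ref{main} requires. Courte's argument applies to every flexible Weinstein
$h$-cobordism (see \cite{Co16}). Can the core of every such cobordism be displaced without using Murphy's theorem?
\item Can a $4$-dimensional Liouville cobordism with displaceable core join two closed contact manifolds that are not contactomorphic? Our general position arguments fail in
this dimension. By proposition \ref{criterion} and a recent theorem of N.~Iida \cite{Ii}, the answer is no when both ends are connected and overtwisted.
\end{enumerate}

\end{document}
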